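# Barotropic Perfect Fluid Spacetimes Admitting Shear-free, Irrotational, Geodesic Timelike Congruences

Claude

*Autonomous unpublished manuscript*

## Abstract

All barotropic perfect fluid spacetimes that admit a shear-free, irrotational and geodesic timelike congruence are determined. The congruence need not be the fluid flow, and neither symmetry nor analyticity is assumed. Wherever the fluid is tilted, the spacetime is shown to have a four-parameter local isometry group and to belong to one of three families. Two are given by quadratures and the third by a single first-order ordinary differential equation. None obeys a linear equation of state, so for such matter the existence of the congruence characterises the Friedmann-Robertson-Walker models, whatever the cosmological constant. The only other spatially closed barotropic models with $\mu+p>0$ form a two-parameter family of Tolman IV type.

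PACS: 04.20.Jb; 98.80.Jk

## 1. Introduction

This paper concerns smooth four-dimensional solutions of
$$G_{ab}=(\mu+p)\,v_av_b+p\,g_{ab},\qquad \mu+p\neq0, \tag{1.1}$$
that contain a shear-free, irrotational and geodesic (SIG) timelike congruence, with unit tangent $u^a$. A cosmological constant is absorbed into $\mu$ and $p$. The fluid is called barotropic if $d\mu\wedge dp=0$.

When $u^a=v^a$, the spacetime is locally a Friedmann-Robertson-Walker (FRW) model [1, 2]. Coley and McManus [3] pointed out that this conclusion fails when the fluid is tilted relative to $u^a$. Following work of Ferrando, Morales and Portilla [4] on two-fluid sources, they reduced the tilted case to one partial differential equation and sought travelling wave solutions. They returned to these models in [5]. More recently, spacetimes with a SIG congruence have been studied as twisted products [6], and the uniqueness of the congruence has been examined [7]. We know of no classification of the tilted barotropic models, and our purpose is to give one.

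An example shows what has to be allowed for. Let $A,b>0$, let $d\Sigma_k^2$ denote a two-metric of constant curvature $k$, and put
$$ds^2=-dt^2+H^2(r-bt)\,(dr^2+d\Sigma_1^2),\qquad H_r^2=H^2\left(1-\frac{AH^2}{1-2b^2H^2}\right). \tag{1.2}$$
We take the solution that rises from $0$ to $(A+2b^2)^{-1/2}$ and returns to $0$. Near either end $H=\varrho\,\Phi(\varrho^2)$, with $\varrho=e^{\pm(r-bt)}$ and $\Phi$ analytic and positive. Thus the metric and the SIG field $\partial_t$ extend smoothly to $\mathbb R\times S^3$.

By section 4, the source of (1.2) is a cosmological constant $\Lambda=A+3b^2$ together with a tilted perfect fluid of density and pressure
$$\tfrac12A(2J^2+J+1),\qquad \tfrac12A(J-1),\qquad J=(1-2b^2H^2)^{-1}\ge1 .$$
The fluid obeys the usual energy conditions, and its squared sound speed is $1/(4J+1)$. So reasonable barotropic matter does not force the model to be FRW, even in a closed universe.

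We shall prove the following results.

**(A)** *If the fluid is barotropic, then near every point where $v^a\ne u^a$ the spacetime admits a four-parameter local isometry group $G_4$ and belongs to one of the families (i)–(iii) of section 4.*

**(B)** *If $c_1\mu+c_2p$ is constant for some constants $(c_1,c_2)\neq(0,0)$, then $v^a=u^a$ and the spacetime is locally FRW.*

**(C)** *Suppose that the fluid is barotropic with $\mu+p>0$, and that the spacetime is $I\times S$, with $u=\partial_t$ orthogonal to the compact connected slices $S$. Then the spacetime is either locally FRW or one of the models (1.2).*

The new content is the completeness of the list and its consequences. No novelty is claimed for the individual metrics. Family (i) is Tolman's solution IV [8] with the sign of one parameter reversed, together with its plane and hyperbolic analogues. Closed Tolman IV universes were discussed by Böhmer and Fodor [9]. The travelling wave ansatz is due to [3], and special cases of the families may occur in [5], whose text was not available to us.

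Section 2 reduces the field equations. Section 3 contains the main step, which is that an equation of state makes the tilt a function of the thermodynamic state. The solutions are obtained in section 4. Linear equations of state and closed models are treated in section 5, and section 6 is a short discussion.

## 2. General Equations

Until section 5 we work in the open set where the fluid is tilted. Write $v=\cosh\psi\,e_0+\sinh\psi\,e_1$, with $e_0=u$ and $\psi>0$, and define
$$w=\mu+p,\quad \tau=\tanh\psi,\quad P=w\sinh^2\psi,\quad Q=w\sinh\psi\cosh\psi,\quad M=\mu-P . \tag{2.1}$$
Let $3h$ be the expansion of $u$, and let a dot denote $e_0=\partial_t$. The covariant derivative of the slices $t=$ const is $D$, and TF denotes a trace-free part. The constraint, Raychaudhuri and Gauss equations of a SIG congruence [1, 3] are
$$Dh=\tfrac12Q\,e_1,\qquad \dot h=\tfrac13M-h^2-\tfrac12w, \tag{2.2}$$
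$$({\rm Ric}^*)^{\rm TF}=\pi\equiv P\,(e_1\otimes e_1)^{\rm TF},\qquad R^*=2M+4P-6h^2 . \tag{2.3}$$
The slices evolve conformally, so
$$\mathcal L_u\pi=-(DDh)^{\rm TF}. \tag{2.4}$$

We call the level surfaces of $h$ in a slice *leaves*, and write $\nabla$ for the derivative along them. Equation (2.2) gives $D_{e_1}e_1=\nabla Q/Q$. The tangential part of (2.4) shows that the leaves are umbilical, say $D_Ye_1=aY$ for tangent $Y$. The mixed part gives $P\dot e_1=-\frac12\nabla Q$.

The remaining part of (2.4), the identity ${\rm div}\,\pi=\frac16DR^*$, the compatibility of the two equations (2.2), and energy conservation give, in turn,
$$\begin{aligned}2\dot P+e_1Q&=aQ-4hP, & e_1M&=3hQ+6aP,\\ \dot Q+e_1w&=4aP-hQ, & \dot M&=-3hw-3aQ .\end{aligned} \tag{2.5}$$
The second and third of these identities also have the tangential parts
$$\nabla M=-3Q\,\nabla\tau,\qquad \nabla\dot h=-\frac{\nabla Q}{4\tau}. \tag{2.6}$$

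**The form of the metric**

Before adapting comoving coordinates to the leaves, we must show that the congruence preserves them. This amounts to $\nabla Q=0$.

Consider a family of umbilical surfaces in a slice, passing through a leaf with normal speed $f$. The variation of the second fundamental form gives $(\nabla\nabla f)^{\rm TF}=0$, since the curvature term is pure trace by (2.3). There are two such families. The leaves of the slice have speed $\ell=2/Q$. The leaves with one fixed value of $h$ in nearby slices, carried back along $u$, are umbilical by conformal invariance and have speed $-\ell\dot h$.

By (2.6), $\nabla(\ell\dot h)=[\dot h+1/(2\tau\ell)]\nabla\ell$. Differentiating again, we obtain
$$(\nabla\tau\otimes\nabla\ell)^{\rm TF}=0 .$$

Suppose that $\nabla Q\ne0$ on an open set. Then $\nabla\tau=\nabla M=0$. Since $w=Q(1-\tau^2)/\tau$, comparison of (2.2) with (2.6) gives $\tau^2=\frac12$, so $P=w$ and $Q=\sqrt2\,w$. The two left-hand equations of (2.5) now give $a=-\sqrt2h/3$, and the other two give $e_1M=\sqrt2hw$ and $\dot M=-hw$. Regarding $M$ as a function of $t$ and $h$, we find
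$$M_h=2h,\qquad M_t=2h^3-\tfrac23hM .$$
These equations are incompatible.

Hence $\nabla Q=0$, and (2.2) and (2.6) then give $\nabla\tau=\nabla M=0$. The field $e_1$ is geodesic in each slice, and the leaves are preserved by $u$. The Codazzi and Gauss equations of a leaf show that $a$ and the curvature $K=\frac13M-h^2+a^2$ are constant on it. Therefore
$$ds^2=-dt^2+H^2(t,r)\,(dr^2+d\Sigma_k^2), \tag{2.7}$$
which is equivalent to the form given in [3].

For (2.7) we have $e_1=H^{-1}\partial_r$, $[e_0,e_1]=-he_1$, $h=\dot H/H$, $a=e_1\ln H$ and $K=k/H^2$. Moreover,
$$Q=2e_1h=2(\dot a+ha),\quad P=-K-e_1a,\quad w=2(K-a^2-\dot h),\quad M=3(h^2+K-a^2). \tag{2.8}$$
Conversely, let $P,Q,w$ be defined by (2.8). Then (2.7) represents a tilted perfect fluid precisely when
$$Q^2=P(P+w),\qquad Pw>0 . \tag{2.9}$$
The electric Weyl tensor is $\frac12\pi\ne0$, so no such spacetime is FRW.

We use (2.9) in place of the reduced equation in section 7 of the preprint of [3]. The $H_x^2$ term of $\pi_{xx}$ printed there has the opposite sign to that given by the general formula (2.34) of the same paper, and this affects its explicit tilted example.

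**Null form of the equations**

Put
$$q=e^{-2\psi}\in(0,1),\qquad \alpha=h+a,\quad \beta=h-a,\qquad X=e_0+e_1,\quad Z=q(e_0-e_1).$$
Then $P=w(1-q)^2/4q$ and $Q=w(1-q^2)/4q$. With $W=\frac1{12}w(q+q^{-1})-\frac23p$, equations (2.8) become
$$X\alpha=-\tfrac12\alpha(\alpha-\beta)-\tfrac12wq, \tag{2.10}$$
$$X\beta=W-\tfrac12\beta(3\alpha+\beta), \tag{2.11}$$
$$Z\alpha=qW-\tfrac12q\alpha(\alpha+3\beta), \tag{2.12}$$
$$Z\beta=\tfrac12q\beta(\alpha-\beta)-\tfrac12w . \tag{2.13}$$
In particular, neither $\alpha$ nor $\beta$ vanishes on an open set.

Let $x=X(\mu-p)/w$ and $z=Z(\mu-p)/w$. With logarithms taken of absolute values, equations (2.5) are equivalent to
$$X\ln(q/w)=z+3\alpha+(1+2q)\beta,\qquad Z\ln(qw)=-x-(2+q)\alpha-3q\beta, \tag{2.14}$$
$$2qx+2q(2-q)X\ln w+(1-q^2)z=-6q(2-q)\alpha-(1+2q+5q^2-2q^3)\beta, \tag{2.15}$$
$$(1-q^2)x-2qz+2(1-2q)Z\ln w=-(2-5q-2q^2-q^3)\alpha-6q(1-2q)\beta . \tag{2.16}$$
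Here (2.14) are the Euler equations. The other two result from inserting (2.14) into
$$XM=\frac{3w}{4q}(B\alpha-2q^2\beta),\qquad ZM=\frac{3w}{4}(B\beta-2\alpha),\qquad B=1-4q+q^2 . \tag{2.17}$$

## 3. Barotropic Fluids

**Stiff fluid: $\mu-p=$ const**

Here $x=z=0$. If $q=\frac12$ on an open set, then (2.16) gives $\alpha=0$, which is excluded. Elsewhere put $\varphi=\ln\coth\psi$ and $\varrho=(1-2q)/(2-q)$, so that $d\varrho/d\varphi=-\frac12(1-\varrho^2)$. With $e_\pm=e_0\pm e_1$, equations (2.14)–(2.16) yield
$$e_+\varphi=-\varrho\beta,\qquad e_-\varphi=-\alpha/\varrho .$$
Apply $[e_+,e_-]=h(e_+-e_-)$ to $\varphi$, and use (2.10) and (2.13). The terms quadratic in $\alpha,\beta$ cancel, leaving $w(q^2-\varrho^2)=0$. Thus $q$ is constant and $\beta=0$, a contradiction.

Therefore $\mu-p$ is not constant on any tilted open set.

**General equation of state**

On the dense open set where $d(\mu-p)\neq0$, define $\xi$ by $d\xi=d(\mu-p)/w$, so that $x=X\xi$ and $z=Z\xi$. Let a prime denote $d/d\xi$, and put
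$$g=w'/w,\qquad n=p/w,\qquad \epsilon=q/w .$$
Then $p'=\frac12(w'-w)$, $X\ln w=gx$ and $Z\ln w=gz$.

We claim that $dq\wedge d\xi=0$. Suppose instead that $(\xi,\epsilon)$ are coordinates on an open set of the $(t,r)$ plane, and take the prime at fixed $\epsilon$. We shall show that $\alpha$ and $\beta$ are algebraic in $\epsilon$, and then that they have no possible expansion at $\epsilon=0$.

Equations (2.15) and (2.16) are linear in $x,z$. Their determinant is a polynomial in $q$ with nonzero constant term. Thus $x$, $z$, $X\ln\epsilon$ and $Z\ln\epsilon$ are linear forms in $\alpha,\beta$, with coefficients rational in $q$ and $g$. Up to linear forms with coefficients $O(q^2)$,
$$\begin{aligned}
x&=-2\alpha+2g\beta+q\,[(5+16g-16g^2)\alpha+8(2g^3+g^2-1)\beta],\\
z&=-\beta+q\,[8(g-1)\alpha-2(1+2g+4g^2)\beta],\\
X\ln\epsilon&=3\alpha+q\,[8(g-1)\alpha-4g(1+2g)\beta],\\
Z\ln\epsilon&=q\,[-6\alpha+(5+4g)\beta].
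\end{aligned} \tag{3.1}$$

The commutator of $X$ and $Z$, applied to $\xi$, gives the constraint
$$F\equiv Xz-Zx-qhx-(gx+X\ln\epsilon-h)\,z=0 . \tag{3.2}$$
By (2.10)–(2.13) it has the form $F=F_1\alpha^2+F_2\alpha\beta+F_3\beta^2+F_0$, where
$$F_1=O(q),\quad F_2=4-2g+O(q),\quad F_3=2(g'+g^2)+O(q),\quad F_0=-\frac1{12\epsilon}+O(1). \tag{3.3}$$
All the $F_i$ are rational in $q$, and $F_1,F_2,F_3$ depend only on $q,g,g'$.

**Algebraic dependence**

To avoid assuming analyticity, we use a standard device of differential algebra. Choose a minimal prime ideal $\mathfrak p$ in the ring of smooth functions of $(\xi,\epsilon)$. This ring has no nilpotents, so each $f\in\mathfrak p$ satisfies $ff_1=0$ for some $f_1\notin\mathfrak p$. Then $f_1^2\,\partial f=0$ for any derivation $\partial$, and so $\partial f\in\mathfrak p$.

All our equations therefore hold in the fraction field of the quotient by $\mathfrak p$, and $w\ne0$ there. Let $\mathbb F$ be the subfield generated by the functions of $\xi$. Since $\partial_\epsilon$ annihilates $\mathbb F$, the element $\epsilon$ is transcendental over it.

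Suppose that $\alpha,\beta$ are not both algebraic over $\mathbb F(\epsilon)$. Their polynomial relations are then the multiples of one irreducible factor of $F$. Now $F$ is even in $(\alpha,\beta)$ and $F_0\neq0$. So $F$ is either irreducible or a product of two distinct linear factors exchanged by $(\alpha,\beta)\mapsto-(\alpha,\beta)$. The relations $XF$ and $ZF$ are odd polynomials of degree at most three. Hence, as polynomial identities,
$$XF=\ell_XF,\qquad ZF=\ell_ZF,$$
with $\ell_X,\ell_Z$ linear forms.

At $q=0$, the terms of degree one give $\ell_Z=0$ and $\ell_X=-(F_2+3)\alpha-2F_3\beta$. The cubic terms of the second identity then give $g'=0$, so $F_3=2g^2$. Those of the first give
$$2F_2\alpha^2\beta+F_3\beta^2(3\alpha+\beta)=[(F_2+3)\alpha+2F_3\beta]\,(F_2\alpha\beta+F_3\beta^2).$$
The coefficient of $\alpha^2\beta$ requires $g\in\{2,\frac52\}$, whereas that of $\beta^3$ requires $g\in\{0,\pm\frac12\}$. This is a contradiction.

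So $\alpha$ and $\beta$ are algebraic. By the Newton–Puiseux theorem they can be represented by formal series in a fractional power of $\epsilon$, with coefficients in the algebraic closure of $\mathbb F$:
$$\alpha=\alpha_0\epsilon^i+\cdots,\qquad \beta=\beta_0\epsilon^j+\cdots,\qquad \alpha_0\beta_0\ne0 .$$
Derivations extend uniquely to algebraic extensions, so these series satisfy our equations term by term. The spacetime itself need not approach $q=0$.

Since $W$ has order $-1$, equation (2.11) implies
$$j+\min(i,j)\le-1 . \tag{3.4}$$
There are two cases. In both we use the linear independence of nonzero solutions of $f'=\rho f$ belonging to distinct numbers $\rho$.

**(a) $j<i+1$**

Here $j<0$, $z=-\beta+\cdots$, and $Z\ln\epsilon$ has order greater than $j$. Thus (2.13) gives $\beta_0'=0$. If $i>j$, then (2.11) gives $\beta^2=2W+\cdots$.

If $i\le j$, then (2.12) gives $\alpha_0'=0$. For $i<j$, equation (2.10) would give $i=-\frac16$, contrary to (3.4). For $i=j\le-\frac12$ it gives $\beta_0=(6i+1)\alpha_0$, and (2.11) becomes $W=(6i+2)\alpha\beta+\cdots$. This forces $i=-\frac12$.

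In either event, with $\beta_*^2=1/(6\epsilon)$,
$$\beta=\beta_*(1+\cdots),\qquad \alpha=\beta_*(c+\cdots),\qquad c=0\ \text{ or }\ c=-\tfrac12 .$$
The leading term of (3.2) is
$$g'+g^2=\tfrac14+c\,(g-2). \tag{3.5}$$

Suppose that the first corrections in the two brackets are $f_\beta\epsilon^s$ and $f_\alpha\epsilon^s$, not both zero, with $0<s<1$. Equations (2.12) and (2.13) give $f_\alpha'=f_\beta'=0$. Equations (2.10) and (2.11) then give
$$(6cs-4c-1)f_\alpha=cf_\beta,\qquad (3cs+1)f_\beta=0 .$$
This excludes $c=0$. For $c=-\frac12$ we have $f_\beta=(6s-2)f_\alpha$, and (3.2) requires
$$(4-2g)(f_\alpha-\tfrac12f_\beta)+(5-2g)f_\beta=0 .$$
Thus $g=3-1/(3s)$ is a rational number. But the constant solutions of (3.5) with $c=-\frac12$ are irrational.

We may therefore write, with $x_0=2g-2c$,
$$\alpha=\beta_*(c+\alpha_1q+\cdots),\qquad \beta=\beta_*(1+\beta_1q+\cdots),$$
$$x=\beta_*(x_0+x_1q+\cdots),\quad z=\beta_*(-1+z_1q+\cdots),\quad X\ln\epsilon=\beta_*(3c+\chi_1q+\cdots).$$
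Put $\tilde f=f'+gf$, so that $(fq)'=\tilde fq$ and $\tilde n=\frac12(g-1)$. At relative order $q$, equations (2.12), (2.13), (2.10) and (2.11) read
$$\tilde\alpha_1=\tfrac72c^2-c-2gc-\tfrac12,\qquad \tilde\beta_1=1-2g+\tfrac52c,$$
$$x_0\tilde\alpha_1+\tfrac32c\alpha_1-\tfrac12c\chi_1=-c\alpha_1+\tfrac12(\alpha_1+c\beta_1),$$
$$x_0\tilde\beta_1+\tfrac32c\beta_1-\tfrac12\chi_1=-4n-\tfrac32(\alpha_1+c\beta_1)-\beta_1 .$$
Together with (3.1), they determine the coefficients algebraically:

| | $c=0$ | $c=-\frac12$ |
|---|---|---|
| $\alpha_1$ | $-2g$ | $2n+\frac32g+\frac34$ |
| $\beta_1$ | $-4n-4g$ | $8n+3g-\frac92$ |
| $x_1$ | $-8gn+16g^3+4g-8$ | $(16g-4)n+16g^3+22g^2-20g-12$ |
| $z_1$ | $4n-8g^2-2$ | $-8n-8g^2-11g+\frac{13}2$ |
| $\chi_1$ | $-8g^2-10g$ | $6n-8g^2-\frac72g+\frac{25}4$ |

After use of (3.5), the term of relative order $q$ in (3.2) is
$$x_0\tilde z_1+\tilde x_1+gx_1+3cz_1+\tfrac32\chi_1-\tfrac12(\alpha_1+\beta_1)+(2+2g-\tfrac72c)\,x_0=0 . \tag{3.6}$$
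For $c=0$ this reduces to $4g^2+24g-1=0$. Then $g$ is constant and (3.5) gives $g=\pm\frac12$, which is impossible.

For $c=-\frac12$, equations (3.5) and (3.6) become
$$4w''+2w'-5w=0,\qquad 24(3w-w')\,p+28w'^2+36ww'-55w^2=0 . \tag{3.7}$$
Thus $w=w_++w_-$, where $w_\pm'=\rho_\pm w_\pm$ and $\rho_\pm=\frac14(-1\pm\sqrt{21})$. Also $p=\sum w_\pm(\rho_\pm-1)/(2\rho_\pm)+p_0$, with $p_0'=0$. Choose $\rho=\rho_\pm$ with $w_\pm\neq0$. The component of the second equation (3.7) with eigenvalue $2\rho$ gives
$$0=28\rho^3+24\rho^2-7\rho-36=23\rho-\tfrac{47}2 .$$
This is false, so case (a) does not occur.

**(b) $j\ge i+1$**

Here $i\le-1$. Write $\beta=qL\alpha$ and $z=qY\alpha$, and let $\lambda$ and $\zeta$ be the terms of order zero in $L$ and $Y$. Equations (2.14)–(2.16) give, up to $O(q^2)$,
$$\begin{aligned}
x/\alpha&=-2+q(5-2gY),\\
Y&=8(g-1)-L+q\,[6-2L-4g-2(1+2g)(5-2gY)],\\
(X\ln\epsilon)/\alpha&=3+8(g-1)q,\\
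(Z\ln\epsilon)/(q\alpha)&=-6+q\,[3L-2(1+2g)Y].
\end{aligned} \tag{3.8}$$
The leading terms of (2.10) and (2.12) yield
$$\frac{\alpha_0'}{\alpha_0}=\frac{6i+1}4,\qquad \zeta=8(g-1)-\lambda=4-\frac6{6i+1}. \tag{3.9}$$

The curvature $K=\frac13M-\alpha\beta$ satisfies $XK=-2\alpha K$ and $ZK=-2q\beta K$. If $K=K_0\epsilon^l+\cdots$ with $K_0\neq0$, then
$$-2K_0'/K_0+3l=-2,\qquad \zeta K_0'/K_0=6l,$$
so $l=\frac29(12i-1)$. But $l\ge i+j\ge2i+1$, which would require $6i\ge11$. Hence $\alpha\beta=\frac13M$. In particular, $i+j=-1$ and $\alpha_0\beta_0=-\frac1{12}$.

Suppose that $i<-1$. Then $\lambda=0$, and $g=\frac32-\frac3{4(6i+1)}$ is a constant less than $\frac52$. Equation (3.2) gives $F_1\alpha^2=(5-2g)/(12\epsilon)+\cdots$. Since $F_1$ is now a series in $q$ with constant coefficients, $\alpha_0^2w^{-1-2i}$ is constant. By (3.9) this means $6i+1=2(1+2i)g$, or $i=-\frac1{18}$, a contradiction.

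So $i=-1$, and
$$\frac{\alpha_0'}{\alpha_0}=-\frac54,\qquad \zeta=\frac{26}5,\qquad \lambda w=8w'-\frac{66}5w=-\frac1{12\alpha_0^2}\ne0,\qquad (\lambda w)'=\frac52\lambda w . \tag{3.10}$$
Write $\alpha=\alpha_0\epsilon^{-1}(1+f\epsilon^s+\cdots)$, and note that $L=M/(3q\alpha^2)$. If $0<s<1$ and $f\ne0$, then (2.10) and (2.12) give
$$2f'=3sf,\qquad \zeta f'=(6s+\tfrac52\lambda)f .$$
Thus $\lambda=18s/25$ is constant. Then (3.10) gives $g=\frac52$ and $\lambda=\frac{34}5$, contradicting $s<1$.

We may therefore take $s=1$, allowing $f=0$. Then $L=\lambda[1+(4n-6)q-2f\epsilon+\cdots]$. By (3.8), the next terms of (2.10) and (2.12) are
$$2f'-3f=w'+\tfrac{167}{20}w, \tag{3.11}$$
$$\zeta f'-(6+\tfrac52\lambda)f+w\left[5n\lambda-\tfrac{11}2\lambda+5+30g+\zeta(1+2g)(2-5g)\right]=0 . \tag{3.12}$$

By (3.10) and (3.11), each of $w,p,f$ is a sum of eigenvectors of $d/d\xi$ with eigenvalues among $\frac52,\frac{33}{20},\frac32,0$. Their components with eigenvalue $\frac52$ are $w_1$, $\frac3{10}w_1$ and $\frac{217}{40}w_1$, where $w_1\ne0$ because $\lambda\neq0$.

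Multiplied by $w$, equation (3.12) is a quadratic form in $w,w',p,f,f'$. Its component with eigenvalue $5$ is
$$\left(\tfrac{2821}{40}-\tfrac{4991}{40}+\tfrac{51}5-\tfrac{187}5+80-\tfrac{1638}5\right)w_1^2=-\tfrac{6581}{20}\,w_1^2\neq0 .$$
Thus case (b) does not occur either.

Therefore, for every barotropic equation of state, $dq\wedge d\xi=0$.

## 4. The Tilted Models

**The fourth Killing vector**

We now have $q=q(\xi)$ and $M=M(\xi)$ locally. Put $\sigma=q'/q$ and $m=4qM'/(3w)$. Equations (2.14) and (2.17) become
$$(\sigma-g)x-z=3\alpha+(1+2q)\beta,\qquad x+(\sigma+g)z=-(2+q)\alpha-3q\beta, \tag{4.1}$$
$$mx=B\alpha-2q^2\beta,\qquad mz=q(B\beta-2\alpha). \tag{4.2}$$

First suppose that $R=\alpha/\beta$ is functionally independent of $\xi$. Then $m\neq0$ by (4.2). Eliminating $x,z$ and comparing coefficients of $\alpha$ and $\beta$, we find
$$(\sigma-g)B+2q=3m,\qquad 2q^2(\sigma-g)+qB=-(1+2q)m,$$
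$$B-2q(\sigma+g)=-(2+q)m,\qquad B(\sigma+g)-2q=-3m .$$
Elimination of $\sigma\pm g$ gives $mB(1-q^2)=0$, so $B=\sigma=0$. The second and third equations then give $m(1-q^2)=0$, a contradiction. Hence $R=R(\xi)$.

Next suppose that $\beta$ is functionally independent of $\xi$. On a smaller open set either $m\ne0$ or $m\equiv0$. In the latter case (4.2) makes $q$ and $R$ constant. In both cases $X\ln R$ and $Z\ln R$ are functions of $\xi$ multiplied by $\beta$. On the other hand, (2.10)–(2.13) give
$$X\ln R=(1+R)\beta-\frac{W+wq/(2R)}{\beta},\qquad Z\ln R=-q(1+R)\beta+\frac{qW/R+w/2}{\beta}.$$
Both numerators must vanish, so $R=\pm q$. Then $X\ln q=(1\pm q)\beta\neq0$ and $z=-qx$. But (4.2) now gives $B=\pm2q$, which makes $q$ constant. This is again a contradiction.

Thus the differentials of $h,a,q,\mu,p$ are pairwise proportional on a dense set, and hence on the whole tilted region. Since $e_1h\neq0$, near every point these quantities are functions of $h$. So are $K$, $\dot h$ and $e_1h$. Define
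$$T=e_0+Ve_1,\qquad V=-\dot h/e_1h .$$
The commutators $[T,e_0]$ and $[T,e_1]$ are multiples of $e_1$ that annihilate $h$, so they vanish. Hence
$$\dot V=hV,\qquad e_1V=-h,\qquad T\ln H=h+Va=\kappa, \tag{4.3}$$
where $\kappa$ is constant. Also $\kappa k=0$, because $TK=0$.

If $\kappa=0$, then $T$ is a Killing vector. If $\kappa\ne0$, then $d\Sigma_0^2=dy_1^2+dy_2^2$, and $T-\kappa(y_1\partial_{y_1}+y_2\partial_{y_2})$ is a Killing vector. With the isometries of $d\Sigma_k^2$ we obtain a $G_4$.

By (2.8), the equations $Th=Ta=0$ read
$$w=VQ+2(K-a^2),\qquad Q=2ha+2V(K+P). \tag{4.4}$$

**The case $\kappa=0$**

Here (4.3) gives $V=bH$ with $b$ constant, and $H=H(r-bt)$. Since $h=-Va$, equations (4.4) imply $Q(1+V^2)=V(w+2P)$. Thus $V=\tau$ or $V=1/\tau$.

Away from the zeros of $h$, which are simple, $V$ is a coordinate and
$$Q=-\frac{d(h^2)}{dV},\qquad kb^2-h^2=\tfrac12V^2(w-VQ).$$
For either value of $V$ this is a linear homogeneous equation for $h^2-kb^2$. Its solutions extend across $h=0$ by continuity and give two families, with constants $b>0$ and $A\ne0$.

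(i) *Static models*, $V=\tau<1$. With $J=(1-2b^2H^2)^{-1}$, which must remain finite,
$$H_r^2=H^2(k-AJH^2),\qquad \mu+p=AJ(J+1),\qquad p=\tfrac12A(J-3)-3kb^2 . \tag{4.5}$$
In static coordinates the metric has the Tolman IV form
$$ds^2=-(1-b^2H^2)\,d\bar t^{\,2}+\frac{dH^2}{(1-b^2H^2)(k-AJH^2)}+H^2d\Sigma_k^2 .$$

(ii) *Models of Kantowski-Sachs type*, $V=1/\tau>1$. The fluid is orthogonal to the group orbits, and
$$H_r^2=kH^2+\frac A{b^4},\qquad \mu=3kb^2+\frac{3A}{V^2}-\frac A{V^4},\qquad p=-3kb^2-\frac A{V^2}-\frac A{V^4}. \tag{4.6}$$

**The case $\kappa\neq0$**

(iii) *Models with a Bianchi V subgroup.* Since $e_1a=-P\neq0$, the set where $ha\ne0$ is dense. Put
$$N=\tau^2+V\tau-1,\qquad \Delta=(\tau-V)(1-V\tau).$$
On that set (4.4) reads $2a^2=QN/\tau$ and $2ha=Q(1-2V\tau)$. With (4.3) this gives
$$a=\frac{\kappa N}{\Delta},\qquad h=\frac{\kappa\tau(1-2V\tau)}{\Delta},\qquad w=\frac{2\kappa^2(1-\tau^2)N}{\Delta^2}, \tag{4.7}$$
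$$p=\frac{2\kappa^2(1-2\tau^2)N}{\Delta^2}-3(h^2-a^2). \tag{4.8}$$
The remaining equation, $e_1a=-P$, is a first-order equation for $\tau(V)$:
$$\frac{da}{a}=\frac{2\tau\,dV}{1-2V\tau}. \tag{4.9}$$
The line element is
$$ds^2=-dt^2+\Big(V\,dt-\frac{dV}h\Big)^2+\exp\Big(2\kappa t-2\!\int\!\frac ah\,dV\Big)(dy_1^2+dy_2^2). \tag{4.10}$$

Conversely, (2.9) holds for every nonconstant solution of (4.5) or (4.6) in the stated range, and for every solution of (4.9) with $0<\tau<1$ and $ha\neq0$. In each case $\mu$ and $p$ depend on $V$ alone. Therefore (i)–(iii) are exactly the tilted barotropic models, which proves (A).

## 5. Special Cases

**Linear equation of state**

In families (i) and (ii) the pair $(\mu,p)$ traces an arc of a parabola, so no linear relation holds. Suppose that one holds in family (iii).

The function $\tau(V)$ is not constant. Otherwise (4.9) would give $a\propto(1-2V\tau)^{-1}$, whereas $N/\Delta$ has a pole at $V=1/\tau$.

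No nontrivial combination of the rational functions $w(V,\tau)$ and $p(V,\tau)$ is identically constant. Indeed, $w$ is nonconstant and vanishes on $\tau=1$, where $p=-\kappa^2(9V^2-10V+3)/(1-V)^4$. Hence the linear relation makes $\tau(V)$ algebraic, and our identities extend to its compact Riemann surface. This surface contains a point at which $\tau=1$. We consider the possible values of $V$ there.

If $V=0$ or $V=1$, the right-hand side of (4.9) is regular, so $a$ is finite and nonzero. But (4.7) gives $a=0$ or $a=\infty$, respectively.

If $V=\infty$, then $Va/\kappa=1-h/\kappa=1+2/V+\cdots$, so $d\ln(Va)\sim-2\,dV/V^2$. But (4.9) gives $d\ln(Va)\sim-\frac12\,dV/V^2$.

For any other value of $V$, the function $w$ vanishes to the same order as $1-\tau$. So $w$ is nonconstant, and the linear relation gives $dp=C\,dw$ with $C$ constant. Contracting Euler's equation with the Killing vector gives Bernoulli's law,
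$$\frac{dp}w+d\ln\frac{1-V\tau}{\sqrt{1-\tau^2}}=0 .$$
Its residue gives $C=\frac12$. Then $\mu-p$ is constant, which was excluded in section 3.

Therefore a fluid with a linear equation of state is nowhere tilted, and the spacetime is locally FRW [1]. This proves (B).

**Spatially closed models**

Assume the hypotheses of (C), and suppose that the fluid is tilted at a point of some slice. Follow the maximal integral curve of $e_1$ through that point in the tilted region. By (A), the family and its constants do not change along the curve.

On the slice, $h$ and $w$ are bounded and $w$ is bounded away from zero. Towards each end of the curve, $\tau\to0$ along a sequence. Otherwise that end would stay in a compact part of the tilted region and have infinite length, and $e_1h=\frac12Q$ would make $h$ unbounded.

Family (ii) is impossible, because there $w=2A\tau^2(1-\tau^2)$. In family (iii), the relation $w=VQ-2a^2$ forces $V\to\infty$ along both sequences, so $a=(\kappa-h)/V\to0$ along both. This contradicts $e_1a=-P<0$.

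We are left with family (i). Since $V=\tau$ takes arbitrarily small values and $J$ is finite, $J>1$ along the curve. Then $w>0$ gives $A>0$, and (4.5) gives $k=1$. So $H$ is the function in (1.2).

The tilt is constant on each leaf. The leaves are therefore complete, and, having constant positive curvature, compact. At each end they shrink to a point within a finite distance. The region they sweep out, together with these two points, is open and closed in $S$. Hence it is all of $S$. Smoothness at the two points makes the leaves spheres, so $S=S^3$.

Finally, the greatest value of $\tau$ on such a slice is $b(A+2b^2)^{-1/2}$, which is locally constant in $t$. The set of times at which the fluid is somewhere tilted is thus open and closed in $I$. Therefore the spacetime is (1.2), which proves (C).

## 6. Discussion

The classical characterisation of the FRW models assumes that the SIG congruence is the fluid flow. Section 5 shows that this assumption can be dropped for dust, radiation, stiff matter and every other $\gamma$-law fluid, with any cosmological constant.

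For a general barotropic fluid it cannot be dropped, but the exceptions depend on finitely many parameters. By sections 3 and 4 they are all hypersurface-homogeneous, and their equations of state are fixed by (4.5), (4.6) or (4.7)–(4.9). When $\mu+p>0$, the only spatially closed exceptions are static. Thus a closed barotropic universe of the kind considered in (C) is locally FRW as soon as its matter expands somewhere.

The barotropic hypothesis is essential in (A). Where $P\neq0$, equation (2.9) can be solved for $\ddot H$, and the Cauchy–Kovalevskaya theorem gives local tilted solutions depending on two arbitrary analytic functions of $r$. We have not determined whether (C) holds without an equation of state.
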